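\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\LS}{\Lambda^{\mathrm S}_\alpha}
\newcommand{\LA}{\Lambda^{\mathrm{SA}}_\alpha}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Best constants in Schwarz-Pick inequalities]
{Best constants in higher order Schwarz-Pick inequalities on the polydisk and unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Schur and Schur-Agler classes on the polydisk and unit ball, the best constant in the Schwarz-Pick inequality is determined, for every partial derivative and every point, up to a factor depending only on the dimension. Exact asymptotics are found for all four classes, and exact values for balanced derivatives on the diagonal of the bidisk.
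\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

If $\varphi$ is analytic and bounded by one on the unit disk $\bbD$, then by a theorem of Ruscheweyh \cite{Rus},
\begin{equation}\label{rus}
\frac{|\varphi^{(n)}(z)|}{n!}\le\frac{1-|\varphi(z)|^2}{(1+|z|)(1-|z|)^n},\qquad n\ge1,
\end{equation}
and the constant cannot be lowered for any $n$ or $z$. Anderson, Dritschel, and Rovnyak \cite{ADR} extended \eqref{rus} to the Schur-Agler classes on the polydisk $\bbD^d$ and unit ball $\bbB_d$, and they asked what the best possible estimates are in several variables. That question is the subject of this paper.

Let $\Omega$ be $\bbD^d$ or $\bbB_d$. Its {\bf Schur class} is the closed unit ball of $H^\infty(\Omega)$. For a multi-index $\alpha$ of order $n=\alpha_1+\dots+\alpha_d\ge1$, the {\bf best constant} for a subclass $\cC$ at a point $z$ is
\[
\Lambda_\alpha(z)=\sup\Big\{\frac{|\partial^\alpha\varphi(z)|}{\alpha!\,(1-|\varphi(z)|^2)}:\ \varphi\in\cC,\ |\varphi(z)|<1\Big\}.
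\]
We write $\LS$ for the Schur class and $\LA$ for the Schur-Agler class, so that $\LA\le\LS$. The letters $c,C$ denote positive constants which depend only on $d$, and $X\asymp Y$ means $cY\le X\le CY$.

\subsection{The polydisk}
The {\bf Schur-Agler class on the polydisk} consists of the analytic functions such that $\|\varphi(T_1,\dots,T_d)\|\le1$ for all commuting strict contractions $T_1,\dots,T_d$. By And\^o's theorem \cite{Ando}, it is the whole Schur class when $d\le2$. The main polydisk estimate of \cite{ADR} is $\LA(z)\le(1+\|z\|_\infty)^{-1}(1-\|z\|_\infty)^{-n}$. Later work removed the Schur-Agler hypothesis and led to
\begin{equation}\label{known}
\LS(z)\le\prod_{\alpha_j>0}\frac1{(1+|z_j|)(1-|z_j|)^{\alpha_j}} .
\end{equation}
See Liu and Chen \cite{LC}, and for related pluriharmonic estimates Chen and Rasila \cite{CR} and Chen and Hamada \cite{CH}. The bound is usually stated with $\|z\|_\infty$ in place of each $|z_j|$. The coordinatewise calculation can be found in the proof of \cite[Theorem 1]{CR}.

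The inequality \eqref{known} is the best that we know in the literature, but for mixed derivatives it has the wrong order of magnitude. We show in Theorem~\ref{poly} that its right side may be multiplied by
\[
\frac{I_0(v_1)\cdots I_0(v_d)}{I_0(v_1+\dots+v_d)},\qquad
v_j=\frac{\max(\alpha_j-1,0)\,|z_j|}{(1+|z_j|)^2},
\]
where $I_0(t)=\frac1{2\pi}\int_0^{2\pi}e^{t\cos\theta}\,d\theta$ is the modified Bessel function. This factor is at most one, and typically it is of order $n^{-(d-1)/2}$. The resulting bound has the correct order for all $\alpha$ and $z$. It is also asymptotically exact, even within the Schur-Agler class.

\subsection{The unit ball}
The {\bf Drury-Arveson space} $H^2_d$ has reproducing kernel $k_w(z)=(1-\ip zw)^{-1}$. Its monomials are orthogonal, with $\|z^\gamma\|^2=\gamma!/|\gamma|!$, and the coordinate multipliers form a row contraction \cite{Arv}. The {\bf Schur-Agler class on the unit ball} is the set of multipliers of $H^2_d$ with $\|\varphi\|_{\rm mult}\le1$. Equivalently, $(1-\varphi(z)\overline{\varphi(w)})k_w(z)$ is a nonnegative kernel. With $|z|$ the Euclidean norm, the estimates
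\begin{equation}\label{knownball}
\LA(z)\le\frac{d^{(n-1)/2}}{(1+|z|)(1-|z|)^n},\qquad
\LS(z)\le\frac{\sqrt{n^n/\alpha^\alpha}}{(1+|z|)(1-|z|)^n}
\end{equation}
are proved in \cite{ADR} and by Dai, Chen, and Pan \cite{DCP}, respectively. The second is exact at the origin. On a coordinate axis, \cite{DCP} gives a refinement and shows it to be sharp within a factor $2^{n-1}$. In general, both bounds in \eqref{knownball} are too large by factors exponential in $n$. Theorem~\ref{ball} gives the correct order for each class, uniformly in $\alpha$ and $z$, and Theorem~\ref{ballasy} gives the asymptotic constants.

In \S\ref{S:general} we pass to functions with positive real part and prove upper and lower estimates which serve for both domains. They are applied to the polydisk in \S\ref{S:polydisk}, where we also find exact constants on the bidisk, and to the ball in \S\ref{S:ball}. What remains open is described in \S\ref{S:remarks}.

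\section{Estimates by means of functions with positive real part}\label{S:general}

In this section $\cC$ is any one of the four classes. Each is closed under pointwise limits and under composition with automorphisms of $\Omega$ and of $\bbD$. Hence $\Lambda_\alpha(z)=\Lambda_\alpha(r)$, where $r_j=|z_j|$.

Variables which are not differentiated can be removed. Let $\alpha=(\alpha',0)$ and $z=(z',z'')$. On the polydisk, $\Lambda_\alpha(z)=\Lambda_{\alpha'}(z')$. On the ball, $\Lambda_\alpha(z)=R^{-n}\Lambda_{\alpha'}(z'/R)$ with $R^2=1-|z''|^2$. Indeed, $(w',0)\mapsto(Rw',z'')$ extends to an automorphism, and the classes are preserved when variables are set equal to zero or dummy variables are added. We therefore assume from now on that
\[
\alpha_j\ge1,\qquad j=1,\dots,d.
\]
Write $[f]_\alpha=\partial^\alpha f(r)/\alpha!$. Let $\cC^+$ be the set of analytic functions $F$ such that $\re F>0$ and $(F-1)/(F+1)\in\cC$.

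\begin{lemma}\label{herglotz}
$\Lambda_\alpha(r)=\sup\{\frac12|[F]_\alpha|: F\in\cC^+,\ F(r)=1\}$. Consequently $|[F]_\alpha|\le2\Lambda_\alpha(r)\re F(r)$ for every $F\in\cC^+$.
\end{lemma}

\begin{proof}
The functions $\varphi\in\cC$ with $|\varphi(r)|<1$ are those of the form $\varphi=(g-\bar w)/(1-wg)$, where $|w|<1$, $g\in\cC$, and $g(r)=0$. For such a function,
\[
\frac{[\varphi]_\alpha}{1-|\varphi(r)|^2}=\Big[\frac g{1-wg}\Big]_\alpha .
\]
The right side is a polynomial in $w$, so the supremum of its modulus is its maximum for $|w|=1$. There the modulus is $\frac12|[F]_\alpha|$ with $F=(1+wg)/(1-wg)$, and every $F\in\cC^+$ with $F(r)=1$ arises in this way. For the last assertion, normalize $F$ by an affine automorphism of the half-plane.
\end{proof}

Choose $s=(s_1,\dots,s_d)$ such that $s_j>r_j$ and the polydisk $\{|z_j|<s_j\}$ lies in $\Omega$. Put
\begin{equation}\label{notation}
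\rho_j=s_j-r_j,\quad a_j=\frac{r_j}{s_j},\quad u_j=\alpha_ja_j,\quad
\sigma_j=\sqrt{1+u_j},\quad \sigma=\sigma_1\cdots\sigma_d .
\end{equation}
We use coordinates $x$ and $\zeta$ centered at $r$, defined by
\[
z_j=r_j+\rho_jx_j,\qquad \zeta_j=\frac{x_j}{1+a_j-a_jx_j},
\]
and abbreviate the first relation to $z=r+\rho x$. The map $z_j\mapsto\zeta_j$ takes the disk $|z_j|<s_j$ conformally onto $\bbD$. Normalized Haar measure on any torus is denoted by $m$.

The identity in the next lemma is the calculation behind \eqref{rus} and \eqref{known}.

\begin{lemma}\label{integral}
Let $F(z)=G(\zeta)$, where $G$ is analytic and has positive real part on $\overline{\bbD}{}^d$. Set $P(\zeta)=\prod_j\zeta_j(\zeta_j+a_j)^{\alpha_j-1}$ and $v_j=(\alpha_j-1)a_j/(1+a_j)^2$. Then
\begin{align}
\tfrac12\rho^\alpha[F]_\alpha&=\prod_j(1+a_j)^{-\alpha_j}\int_{\bbT^d}\overline P\,\re G\,dm,\label{formula}\\
\tfrac12\rho^\alpha|[F]_\alpha|&\le\prod_j(1+a_j)^{-1}\int_{\bbT^d}e^{-\sum v_j(1-\re\zeta_j)}\re G\,dm.\label{majorant}
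\end{align}
\end{lemma}

\begin{proof}
The coefficient of $x_j^{\alpha_j}$ in $\zeta_j^k$ is $\binom{\alpha_j-1}{k-1}a_j^{\alpha_j-k}(1+a_j)^{-\alpha_j}$ for $1\le k\le\alpha_j$, and otherwise it is zero. The coefficient of $\zeta^\beta$ in $G$ is $2\int\bar\zeta^\beta\re G\,dm$ for $\beta\ne0$. This proves \eqref{formula}. Then \eqref{majorant} follows from the identity $|\zeta_j+a_j|^2=(1+a_j)^2-2a_j(1-\re\zeta_j)$ on $\bbT$ and the inequality $1-t\le e^{-t}$.
\end{proof}

Analyticity on the closed polydisk is no restriction in our applications, since we may replace $G(\zeta)$ by $G(t\zeta)$ and let $t\uparrow1$.

Lower bounds come from modulating a Fej\'er kernel. The underlying idea, to move the spectrum of a positive function into the positive cone, goes back to Rudin's construction of pluriharmonic measures \cite[Chapter 2]{RudinP}.

\begin{lemma}\label{fejer}
Let $q,W\in\cC$ have nonnegative Taylor coefficients at $r$, with $q(r)=0$ and $W$ nonconstant. Then for every integer $L\ge1$,
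\[
\Lambda_\alpha(r)\ge\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)[Wq^{L+k}]_\alpha .
\]
\end{lemma}

\begin{proof}
Let $\Phi(w)=\sum_{|k|<L}(1-|k|/L)w^k$, which is nonnegative on $\bbT$, and set
\[
H(w,y)=1+2\sum_{k=1}^{L-1}\Big(1-\frac kL\Big)w^k+\frac{2y\,w^L\Phi(w)}{1-w^Ly}.
\]
For $|w|=1$ and $|y|<1$ we have $\re H=\Phi(w)\re\frac{1+w^Ly}{1-w^Ly}\ge0$. Since $H(0,y)=1$, it follows that $\re H>0$ on $\bbD^2$.

The function $F=H(q,W)$ belongs to $\cC^+$. This is clear for the Schur classes. For the Schur-Agler classes, apply And\^o's inequality to $(H-1)/(H+1)$ and the commuting operators defined by $tq$ and $tW$, and let $t\uparrow1$. These operators are their values at a commuting tuple for the polydisk, and their multiplication operators for the ball.

Now $F(r)=1$, and all Taylor coefficients of $H$ are nonnegative. Apply Lemma~\ref{herglotz}, keeping only the terms of $H$ which are linear in $y$.
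\end{proof}

It is convenient to read nonnegative coefficients as probabilities. We use the following local limit theorem (see \cite{Pit}). If $X$ is a sum of independent Bernoulli and Poisson variables, with mean $\mu$ and variance $\tau^2>0$, then for all integers $k$,
\begin{equation}\label{llt}
\big|\sqrt{2\pi}\,\tau\,\Prob(X=k)-e^{-(k-\mu)^2/2\tau^2}\big|\le C/\tau .
\end{equation}
This follows by Fourier inversion: the characteristic function has modulus at most $e^{-\tau^2(1-\cos\theta)}$, and its logarithm is $i\mu\theta-\tau^2\theta^2/2+O(\tau^2|\theta|^3)$ for $|\theta|\le1$.

Call $q\in\cC$ {\bf admissible with mean} $b$ if $q(r)=0$ and $q(r+\rho x)=\Ex\,x^Y$ for a random multi-index $Y$ with $\Ex Y_j=b_j$ and $\Ex Y_j^2\le3b_j$. In particular $b_j\le3$. We write $Y^{(k)}$ for a sum of $k$ independent copies of $Y$.

\begin{lemma}\label{lower}
Let $q$ be admissible with mean $b$, and let $K>0$ satisfy $Kb_j\le2\sigma_j$ for all $j$. Let $W\in\cC$ be nonconstant, with $W(r+\rho x)=W(s)\,\Ex\,x^X$ and $W(s)>0$. Assume that for some $\delta>0$ and all multi-indices $y$,
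\begin{equation}\label{flat}
\Prob(X=\alpha-y)\ge\delta/\sigma\qquad\text{if } y_j\le\delta\sigma_j,\ j=1,\dots,d .
\end{equation}
Then
\[
\Lambda_\alpha(r)\ge\frac{\delta^2}{32d}\,W(s)\,\rho^{-\alpha}\frac K\sigma .
\]
Condition \eqref{flat} holds, with $\delta$ depending only on $d$, when $W$ is a multiple of $z^\gamma$ and $\gamma_j=\lfloor\alpha_j/(1-a_j)\rfloor$.
\end{lemma}

\begin{proof}
Let $L=\lfloor\delta K/(8d)\rfloor$. If $L=0$, use $\Lambda_\alpha(r)\ge[W]_\alpha\ge W(s)\rho^{-\alpha}\delta/\sigma$. Otherwise $L\ge\delta K/(16d)$. For $k<2L$ we have $\Ex Y_j^{(k)}\le\delta\sigma_j/(2d)$. By Markov's inequality, $Y^{(k)}_j\le\delta\sigma_j$ for all $j$ with probability at least $\frac12$. Taking $X$ and $Y^{(k)}$ independent, we get
\[
[Wq^k]_\alpha=W(s)\rho^{-\alpha}\,\Prob(X+Y^{(k)}=\alpha)\ge W(s)\rho^{-\alpha}\frac{\delta}{2\sigma}.
\]
The weights in Lemma~\ref{fejer} have sum $L$, and the inequality follows.

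For the monomial, the $X_j$ are independent binomial variables with parameters $\gamma_j$ and $1-a_j$. The mean of $X_j$ is within $1$ of $\alpha_j$, and its variance lies in $[u_j/2,u_j]$. By \eqref{llt} there is a constant $u_0$ such that $\Prob(X_j=\alpha_j-y_j)\ge c/\sigma_j$ when $u_j\ge u_0$ and $0\le y_j\le\sigma_j$. When $u_j<u_0$, only $y_j=0$ occurs in \eqref{flat} if $\delta$ is small. Since $\alpha_j<(\gamma_j+1)(1-a_j)\le\alpha_j+1$, the value $\alpha_j$ is a mode of $X_j$. Chebyshev's inequality then gives $\Prob(X_j=\alpha_j)\ge c$.
\end{proof}

\begin{lemma}\label{asy}
Let the data vary so that $\min_ju_j\to\infty$, and let $q$ be admissible with mean $b$. Fix $N>0$, and set
\[
T=\Big(\sum_j\frac{b_j^2}{u_j}\Big)^{-1/2},\quad \nu_j=\frac{Tb_j}{\sqrt{u_j}},\quad L=\lceil NT\rceil,\quad
M=\frac{\sqrt{2\pi}\,T\rho^{-\alpha}}{\prod_j\sqrt{2\pi u_j}} .
\]
For a multi-index $\gamma$, put
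\[
\xi_j=\frac{(1-a_j)\gamma_j+Lb_j-\alpha_j}{\sqrt{u_j}},\qquad
\ell_\gamma=\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)[s^{-\gamma}z^\gamma q^{L+k}]_\alpha .
\]
Then $\ell_\gamma/M=J_N(\xi)+o(1)$, uniformly for $\xi$ in bounded sets, where
\[
J_N(\xi)=\frac1{\sqrt{2\pi}}\int_{-N}^N\Big(1-\frac{|t|}N\Big)e^{-|\xi+t\nu|^2/2}\,dt .
\]
\end{lemma}

Note that $|\nu|=1$. As $N\to\infty$, $J_N(\xi)$ increases to $e^{-|\Pi\xi|^2/2}$, where $\Pi$ is the orthogonal projection onto $\nu^\perp$.

\begin{proof}
We have $T\to\infty$ and $Lb_j=O(\sqrt{u_j})$. Let the $X_j$ be independent binomial variables with parameters $\gamma_j$ and $1-a_j$. The mean of $X_j$ is $\alpha_j-Lb_j+\xi_j\sqrt{u_j}$, so its variance is asymptotic to $u_j$. For $|k|<L$, the variable $Y_j^{(L+k)}$ has mean $(L+k)b_j$ and variance at most $6Lb_j=o(u_j)$. Condition on $Y^{(L+k)}$ and use \eqref{llt} and Chebyshev's inequality. Uniformly in $k$, this gives
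\[
\rho^\alpha[s^{-\gamma}z^\gamma q^{L+k}]_\alpha=\Prob(X+Y^{(L+k)}=\alpha)
=\frac{e^{-|\xi+k\nu/T|^2/2}+o(1)}{\prod_j\sqrt{2\pi u_j}} .
\]
Summation over $k$ produces a Riemann sum of mesh $1/T$ for $J_N(\xi)$.
\end{proof}

\section{Best constants on the polydisk}\label{S:polydisk}

Here we take $s=(1,\dots,1)$. Thus $a_j=r_j=|z_j|$, $\rho_j=1-r_j$, and $v_j=(\alpha_j-1)r_j/(1+r_j)^2$. Set
\[
U_\alpha(z)=\frac{I_0(v_1)\cdots I_0(v_d)}{I_0(v_1+\dots+v_d)}\;\prod_{j=1}^d\frac1{(1+|z_j|)(1-|z_j|)^{\alpha_j}} .
\]

\begin{theorem}\label{poly}
Every function $\varphi$ in the Schur class on $\bbD^d$ satisfies
\begin{equation}\label{main}
|\partial^\alpha\varphi(z)|\le\alpha!\,(1-|\varphi(z)|^2)\,U_\alpha(z),\qquad z\in\bbD^d .
\end{equation}
The estimate is best possible in the following two senses.

\noindent$(i)$ For all $\alpha$ and $z$,
\[
\LA(z)\asymp\LS(z)\asymp U_\alpha(z)\asymp
\frac{\max_j\sqrt{1+\alpha_j|z_j|}}{\prod_j(1-|z_j|)^{\alpha_j}\sqrt{1+\alpha_j|z_j|}} .
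\]
$(ii)$ If $\alpha$ and $z$ vary so that $\min_j\alpha_j|z_j|\to\infty$, then $\LA(z)\sim\LS(z)\sim U_\alpha(z)$.
\end{theorem}

\begin{proof}
Let $G$ be as in Lemma~\ref{integral}, with $G(0)=1$. Put $V=\sum v_j$ and $R(\zeta)=|\sum v_j\zeta_j|$. On each circle $\{e^{i\theta}\zeta\}$ in $\bbT^d$, the function $R$ is constant, $\re G$ has mean $1$, and $\exp(\re\sum v_j\zeta_j)$ has mean $I_0(R)$. Also $R\le V$, and $e^{-t}I_0(t)$ is decreasing. Therefore
\begin{align*}
\int e^{-\sum v_j(1-\re\zeta_j)}\re G\,dm
&\le\int e^{R-V}\re G\,dm=\int e^{R-V}\,dm\\
&\le\frac1{I_0(V)}\int I_0(R)\,dm\\
&=\frac1{I_0(V)}\int e^{\re\sum v_j\zeta_j}\,dm=\frac{\prod_jI_0(v_j)}{I_0(V)} .
\end{align*}
By \eqref{majorant} and Lemma~\ref{herglotz}, this proves \eqref{main}.

For the lower bounds, let $q=\sum t_j\zeta_j$, where $t_j\ge0$ and $\sum t_j=1$. This is a convex combination of disk automorphisms in separate variables, so it belongs to the Schur-Agler class. As a function of $x_j$, $\zeta_j$ generates a geometric distribution with mean $1+r_j$ and second moment $(1+r_j)(1+2r_j)$. Hence $q$ is admissible with $b_j=t_j(1+r_j)$.

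(i) Since $e^{-t}I_0(t)\asymp(1+t)^{-1/2}$ and $1+v_j\asymp\sigma_j^2$, we have $U_\alpha(z)\asymp\rho^{-\alpha}K/\sigma$ with $K=\max_j\sigma_j$. Take $t_j=1$ at an index where this maximum is attained. Lemma~\ref{lower}, applied with $W=z^\gamma$, gives $\LA(z)\ge c\rho^{-\alpha}K/\sigma$.

(ii) Take $t_j=v_j/V$ in Lemma~\ref{asy}. Now $u_j\sim(1+r_j)^2v_j$, and so $T\sim\sqrt V$. Since $e^{-t}I_0(t)\sim(2\pi t)^{-1/2}$, it follows that $M\sim U_\alpha(z)$. Choose $\gamma_j=\lfloor(\alpha_j-Lb_j)/(1-r_j)\rfloor$, which is eventually positive. Then $\xi\to0$, and Lemma~\ref{fejer} with $W=z^\gamma$ yields
\[
\liminf\frac{\LA(z)}{U_\alpha(z)}\ge\lim\frac{\ell_\gamma}M=J_N(0).
\]
The number $J_N(0)$ does not depend on $\nu$ and tends to $1$ as $N\to\infty$.
\end{proof}

For $d=1$, \eqref{main} is \eqref{rus}. It is strictly stronger than \eqref{known} as soon as two of the $v_j$ are positive, because then $R<V$ almost everywhere.

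On the bidisk, the same circles give an exact constant if we also use the first Fourier coefficient of $\re G$ on each of them. For $p\ge1$, let
\[
Q_p(t)=\sum_{k\ge0}\binom{p-1}k^2t^{2k}+\sum_{k\ge0}\binom{p-1}k\binom{p-1}{k+1}t^{2k+1}.
\]

\begin{theorem}\label{bidisk}
Let $\varphi$ belong to the Schur class on $\bbD^2$. Then for every $p\ge1$ and $z\in\bbD^2$,
\[
\left|\frac{\partial^{2p}\varphi}{\partial z_1^p\,\partial z_2^p}\right|
\le(p!)^2\,Q_p(\|z\|_\infty)\,\frac{1-|\varphi(z)|^2}{(1-|z_1|^2)^p(1-|z_2|^2)^p}.
\]
The constant is best possible at every point with $|z_1|=|z_2|$.
\end{theorem}

\begin{proof}
Let $t=\|z\|_\infty$. By Lemma~\ref{herglotz} and \eqref{formula}, we must show that $|\int\overline P\re G\,dm|\le Q_p(t)$ when $G=1+2c_1\zeta_1+2c_2\zeta_2+\cdots$ has positive real part. The integral is a polynomial in $r_1,r_2$. Regard these as complex variables. By the maximum principle and a rotation of the variables of $G$, it is enough to treat $r_1=r_2=t$.

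Write $\zeta=(e^{i(\vartheta+\theta)},e^{i(\vartheta-\theta)})$ and $\Phi(y)=(1+t^2+2ty)^{p-1}$. The arithmetic-geometric mean inequality and the convexity of $\Phi$ on $[-1,1]$ give
\[
|P(\zeta)|\le\Phi(\cos\vartheta\cos\theta)\le\frac{1+\cos\vartheta}2\,\Phi(\cos\theta)+\frac{1-\cos\vartheta}2\,\Phi(-\cos\theta).
\]
The means of $\re G$ and $\cos\vartheta\,\re G$ with respect to $\vartheta$ are $1$ and $\re(c_1e^{i\theta}+c_2e^{-i\theta})$. Integrate in $\vartheta$, and replace $\theta$ by $\theta+\pi$ in the second term. We obtain
\[
\int|P|\re G\,dm\le\frac1{2\pi}\int_0^{2\pi}|1+te^{i\theta}|^{2p-2}\big(1+\re(c_1+c_2)\cos\theta\big)\,d\theta .
\]
The right side is the first sum in $Q_p(t)$ plus $\re(c_1+c_2)$ times the second. Carath\'eodory's inequality for $G(w,w)$ gives $|c_1+c_2|\le1$, and the estimate follows.

For sharpness, take
\[
G(\zeta)=\frac{(1+\zeta_1)(1+\zeta_2)}{1-\zeta_1\zeta_2}
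=2\Big(\frac{1-\zeta_1}{1+\zeta_1}+\frac{1-\zeta_2}{1+\zeta_2}\Big)^{-1},
\]
which has positive real part and $G(0)=1$. For $\beta\neq0$, its Taylor coefficient $G_\beta$ is $2$ if $\beta_1=\beta_2$, is $1$ if $|\beta_1-\beta_2|=1$, and is $0$ otherwise. The integral in \eqref{formula}, understood by dilation, is therefore $\frac12\sum P_\beta G_\beta=Q_p(t)$.
\end{proof}

Letting $t\uparrow1$ and using Vandermonde's identity, we obtain the best constant which is independent of $z$. For comparison, \eqref{known} gives $4^{p-1}$.

\begin{corollary}
For $\alpha=(p,p)$,
\[
\sup_{z\in\bbD^2}\,(1-|z_1|^2)^p(1-|z_2|^2)^p\,\LS(z)=\binom{2p-1}p .
\]
\end{corollary}

\section{Best constants on the unit ball}\label{S:ball}

On the ball the point $s$ must depend on $\alpha$ and $z$. Put $\omega_j=\alpha_j/n$ and
\[
s_j=\tfrac12\Big(r_j+\sqrt{r_j^2+4\eta\omega_j}\Big),
\]
where $\eta$ is the unique positive number for which $|s|=1$. We use the notation \eqref{notation}. Then $s_j\rho_j=\eta\omega_j$, which says that $\rho$ maximizes $\rho^\alpha$ among the positive vectors with $|r+\rho|\le1$. Set
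\[
\kappa=\Big(1+\sum_j\omega_ja_j\Big)^{-1},\qquad
K=\Big(\sum_j\frac{\omega_j}{\sigma_j}\Big)^{-1},\qquad
\Gamma=\frac{n!\,\alpha^\alpha}{\alpha!\,n^n}.
\]
Thus $\frac12\le\kappa\le1$, $1-\ip rs=\eta$, and $1-|r|^2=\eta/\kappa$.

\begin{theorem}\label{ball}
For all $\alpha$ and all $z\in\bbB_d$,
\[
\LS(z)\asymp\rho^{-\alpha}\,\frac K\sigma,\qquad
\LA(z)\asymp\rho^{-\alpha}\sqrt{\frac{\Gamma K}\sigma}.
\]
\end{theorem}

\begin{theorem}\label{ballasy}
Fix $z\in\bbB_d$ with no zero coordinate, and let $n\to\infty$ with $\min_j\omega_j$ bounded away from zero. Put $A=\sum\omega_j/a_j$ and $B=\sum\omega_j/(2-a_j)$. Then
\[
\LS(z)\sim\frac{\kappa\,\rho^{-\alpha}}{(2\pi n)^{(d-1)/2}\sqrt{A\prod_j\omega_ja_j}},\qquad
\frac{\LA(z)}{\LS(z)}\sim\Big(\frac AB\prod_j\frac{a_j}{2-a_j}\Big)^{1/4}.
\]
\end{theorem}

At the origin the two expressions in Theorem~\ref{ball} are $\sqrt{n^n/\alpha^\alpha}$ and $\sqrt{n!/\alpha!}$. To compare with \eqref{knownball} elsewhere, note that $K\le\sigma$ and that $r+(1-|r|)(\sqrt{\omega_1},\dots,\sqrt{\omega_d})$ lies in the closed ball. Hence $\rho^{-\alpha}\le\sqrt{n^n/\alpha^\alpha}\,(1-|z|)^{-n}$. For fixed $z$ and $\omega$, the gain is exponential in $n$ unless the numbers $|z_j|^2$ are proportional to the $\omega_j$.

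We prepare for the proofs with some formulas. Let $D(x)=1+\sum\omega_ja_j(1-x_j)$. For $z=r+\rho x$,
\[
z_j=s_j\big(a_j+(1-a_j)x_j\big),\quad 1-\ip zr=\eta D(x),\quad 1-\ip zs=\eta\Big(1-\sum\omega_jx_j\Big).
\]
If $\phi_r$ is the automorphism of the ball which interchanges $r$ and $0$, then \cite[Theorem 2.2.2]{RudinB}
\[
\tilde k(z,w):=\frac1{1-\ip{\phi_r(z)}{\phi_r(w)}}=\frac{(1-\ip zr)(1-\ip rw)}{(1-|r|^2)(1-\ip zw)} .
\]
If $\re F>0$ on $\bbB_d$ and $F(r)=1$, the Schwarz lemma gives
\begin{equation}\label{harnack}
|F(z)|\le\frac{1+|\phi_r(z)|}{1-|\phi_r(z)|}\le4\tilde k(z,z)=\frac{4\kappa\eta\,|D(x)|^2}{1-|z|^2}.
\end{equation}
The function
\begin{equation}\label{q}
q(z)=\ip{\phi_r(z)}{\phi_r(s)}=1-\frac{1-\sum\omega_jx_j}{\kappa D(x)}
=\frac{\sum\omega_j(1-\kappa a_j)x_j}{1-\kappa\sum\omega_ja_jx_j}
\end{equation}
belongs to the Schur-Agler class and has nonnegative coefficients in $x$. At $x=(1,\dots,1)$ it equals $1$, and its first and second derivatives in $x_j$ are $\omega_j/\kappa$ and $2\omega_j^2a_j/\kappa$. Thus $q$ is admissible with $b_j=\omega_j/\kappa$, and $Kb_j\le2\sigma_j$.

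The upper bounds for the two classes use the functions
\begin{align*}
\Psi_1(x)&=\prod_j\frac1{1+a_j-a_jx_j}\exp\frac{(\alpha_j-1)a_j(1-x_j)^2}{2x_j(1+a_j-a_jx_j)},\\
\Psi_2(x)&=\frac{\prod_j(1-a_j+a_j/x_j)^{\alpha_j}}{D(x)^n}\Big(1-\kappa D(x)\sum_j\frac{\omega_ja_j}{a_j+(1-a_j)x_j}\Big).
\end{align*}

\begin{lemma}\label{contour}
Let $F$ be analytic on $\bbB_d$ with $\re F>0$ and $F(r)=1$, and put $f(x)=F(r+\rho x)$. Consider the torus $x_j=(1-\varepsilon_j)e^{i\theta_j}$, $|\theta_j|\le\pi$, where $0<\varepsilon_j\le1/(2\sigma_j)$. With integration over this torus,
\begin{equation}\label{c1}
\tfrac12\rho^\alpha|[F]_\alpha|\le\re\int f\,\Psi_1\,dm .
\end{equation}
If $(F-1)/(F+1)$ belongs to the Schur-Agler class, then also
\begin{equation}\label{c2}
\big(\tfrac12\rho^\alpha|[F]_\alpha|\big)^2\le\Gamma\re\int f\,\Psi_2\,dm .
\end{equation}
On the torus,
\begin{equation}\label{c3}
|f|\le\frac{36}{\sum\omega_j\varepsilon_j},\qquad |\Psi_1|+|\Psi_2|\le C\prod_j\frac1{1+u_j\theta_j^2}.
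\end{equation}
\end{lemma}

\begin{proof}
The integral in \eqref{majorant} is the real part of the integral of $G\exp\sum\frac12v_j(\zeta_j+\zeta_j^{-1}-2)$. Deform each circle $|\zeta_j|=1$ into $|x_j|=1-\varepsilon_j$, and substitute
\[
\frac{d\zeta_j}{\zeta_j}=\frac{1+a_j}{1+a_j-a_jx_j}\,\frac{dx_j}{x_j},\qquad
\zeta_j+\zeta_j^{-1}-2=\frac{(1+a_j)^2(1-x_j)^2}{x_j(1+a_j-a_jx_j)}.
\]
The result is \eqref{c1}.

In the Schur-Agler case, the kernel $\cK(z,w)=(F(z)+\overline{F(w)})\tilde k(z,w)$ is nonnegative. It satisfies $\cK(z,r)=F(z)+1$ and $\cK(r,r)=2$. From the expansion
\begin{equation}\label{expansion}
\frac1{1-\ip zw}=\sum_\beta\frac{|\beta|!}{\beta!}\,\frac{z^\beta\,(\bar w-r)^\beta}{(1-\ip zr)^{|\beta|+1}}
\end{equation}
we find that the coefficient of $(\bar w-r)^\alpha$ in $\tilde k(z,w)$ is
\[
\tilde\psi(z)=\frac{n!}{\alpha!}\,\frac{z^\alpha}{(1-\ip zr)^n}\Big(1-\frac{1-\ip zr}{1-|r|^2}\sum_j\frac{\omega_jr_j}{z_j}\Big)
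=\Gamma\rho^{-\alpha}x^\alpha\Psi_2(x).
\]
Hence the coefficient of $(z-r)^\alpha(\bar w-r)^\alpha$ in $\cK$ is $2\re[F\tilde\psi]_\alpha$. The Cauchy-Schwarz inequality for $\cK$ gives $|[F]_\alpha|^2\le4\re[F\tilde\psi]_\alpha$, which is \eqref{c2}.

On the torus, $|D|\le3$ and $|z_j|\le s_j-\rho_j\varepsilon_j$, so that $1-|z|^2\ge\eta\sum\omega_j\varepsilon_j$. The bound for $f$ now follows from \eqref{harnack}.

Next, $(1+a_j-a_jx_j)^{-1}$ has modulus at most $1$ and real part at least $\frac19$, and
\[
(1-x_j)^2/x_j=-2(1-\cos\theta_j)+O(\varepsilon_j^2+\varepsilon_j|\theta_j|).
\]
So the $j$-th exponent in $\Psi_1$ has real part at most $(\alpha_j-1)a_j(C\varepsilon_j^2-c\theta_j^2)$. This is at most $C-cu_j\theta_j^2$, because $u_j\varepsilon_j^2\le\frac14$. The bound for $\Psi_1$ follows.

In $\Psi_2$, multiply out the last factor, whose denominators cancel because $\alpha_j\ge1$. Then use $|a_j+(1-a_j)x_j|\le a_j+(1-a_j)(1-\varepsilon_j)$. With $h=\sum u_j\varepsilon_j\le n/2$, we get
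\begin{gather*}
|\Psi_2|\le4|D|^{-n}\prod_j\Big(1+\frac{a_j\varepsilon_j}{1-\varepsilon_j}\Big)^{\alpha_j}\le4|D|^{-n}e^{h+d/2},\\
|D|\ge\re D\ge\Big(1+\frac hn\Big)\Big(1+\frac1{3n}\sum_ju_j(1-\cos\theta_j)\Big).
\end{gather*}
Since $h^2\le(\sum u_j)(\sum u_j\varepsilon_j^2)\le nd/4$, we have $e^h(1+h/n)^{-n}\le e^{h^2/2n}\le e^{d/8}$. Finally, $n\ge d$ implies
\[
\Big(1+\frac1n\sum y_j\Big)^n\ge\Big(1+\frac1d\sum y_j\Big)^d\ge\prod_j\Big(1+\frac{y_j}d\Big),\qquad y_j\ge0 .
\]
Taking $y_j=u_j(1-\cos\theta_j)/3$ completes the proof of \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
Take $\varepsilon_j=1/(2\sigma_j)$ in Lemma~\ref{contour}. Then $|f|\le72K$ and $\int|\Psi_i|\,dm\le C/\sigma$. Both upper bounds follow from Lemma~\ref{herglotz}.

For the lower bound in the Schur class, suppose that $\gamma_j=\lfloor\lambda s_j^2\rfloor\ge1$ for some $\lambda>0$. The maximum of $|z^\gamma|^2$ on the sphere is $\gamma^\gamma/|\gamma|^{|\gamma|}$. By the inequality $\log t\le t-1$,
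\begin{equation}\label{monomial}
\begin{split}
\log\sup_{\bbB_d}\frac{|z^\gamma|^2}{s^{2\gamma}}
&=\sum_j\gamma_j\log\frac{\gamma_j}{\lambda s_j^2}+|\gamma|\log\frac\lambda{|\gamma|}\\
&\le\sum_j\frac{(\lambda s_j^2-\gamma_j)^2}{\lambda s_j^2}\le\sum_j\frac1{\lambda s_j^2}.
\end{split}
\end{equation}
For $\lambda=n/\eta$ we have $\lambda s_j^2=\alpha_j/(1-a_j)\ge1$. So $W=e^{-d/2}s^{-\gamma}z^\gamma$ is a Schur function, and Lemma~\ref{lower}, with $q$ as in \eqref{q}, gives $\LS(z)\ge c\rho^{-\alpha}K/\sigma$.

For the Schur-Agler class we replace the monomial by the multiplier
\[
\psi(z)=\frac{n!}{\alpha!}\,\frac{z^\alpha}{(1-\ip zr)^{n+1}},\qquad \psi(s)=\frac{\Gamma\rho^{-\alpha}}\eta .
\]
We first show that
\begin{equation}\label{multnorm}
\|\psi\|_{\rm mult}\le8\LA(r)/\eta .
\end{equation}
Let $h$ be a unit vector in $H_d^2$, and let $F(z)=2\ip h{k_zh}-1$ be its Sarason function (see \cite{AHMR}). Let $S$ be the row of coordinate multipliers, and put $y_z=k_zh$. Then $y_z-h=S(\bar z\otimes y_z)$, and so
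\begin{align*}
\tfrac12\big(F(z)+\overline{F(w)}\big)&=\ip{y_w}{y_z}-\ip{y_w-h}{y_z-h}\\
&=(1-\ip zw)\ip{y_w}{y_z}+\ip{(I-S^*S)(\bar w\otimes y_w)}{\bar z\otimes y_z}.
\end{align*}
Division by $1-\ip zw$ gives a nonnegative kernel. Hence $(F-1)/(F+1)$ belongs to the Schur-Agler class. Since $F(0)=1$, Harnack's inequality gives $\re F(r)\le4/(1-|r|^2)\le4/\eta$. By \eqref{expansion}, $[F]_\alpha=2\ip h{\psi h}$, and therefore $|\ip h{\psi h}|\le4\LA(r)/\eta$ by Lemma~\ref{herglotz}. The norm of an operator is at most twice its numerical radius, and \eqref{multnorm} follows.

Next we verify \eqref{flat} for $W=\psi/\|\psi\|_{\rm mult}$. Let $n\tau$ have the gamma density $t^ne^{-t}/n!$. Then
\[
\frac{\psi(r+\rho x)}{\psi(s)}=\prod_j\big(a_j+(1-a_j)x_j\big)^{\alpha_j}\;\Ex\,e^{-\tau\sum u_j(1-x_j)} .
\]
Thus, given $\tau$, we have $X_j=\alpha_j-X_j'+X_j''$. Here $X_j'$ is binomial with parameters $\alpha_j$ and $a_j$, $X_j''$ is Poisson with mean $\tau u_j$, and all these variables are independent.

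The event $1\le\tau\le1+n^{-1/2}$ has probability at least $c$, by the central limit theorem. Condition on such a value of $\tau$. The mean of $X_j$ is then within $\sqrt{u_j}$ of $\alpha_j$, and its variance lies in $[u_j,3u_j]$. As in Lemma~\ref{lower}, \eqref{llt} handles the indices with $u_j\ge u_0$, and only $y_j=0$ need be considered for the others. For these,
\[
\Prob(X_j''=k)\ge e^{-2u_0}u_j^k/k!\ge e^{-2u_0}\,\Prob(X_j'=k).
\]
Hence $\Prob(X_j=\alpha_j)\ge e^{-2u_0}\max_k\Prob(X_j'=k)^2\ge c$. This proves \eqref{flat} with $\delta$ depending only on $d$.

By Lemma~\ref{lower} and \eqref{multnorm},
\[
\LA(r)\ge c\,\frac{\psi(s)}{\|\psi\|_{\rm mult}}\,\rho^{-\alpha}\frac K\sigma
\ge\frac c{8\LA(r)}\,\rho^{-2\alpha}\,\frac{\Gamma K}\sigma ,
\]
which is the remaining lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ballasy}]
By passing to subsequences we may assume that $\omega$ converges. Then $\eta,s,a,\kappa$ also converge, and the limit of each $a_j$ lies in $(0,1)$. In limiting formulas the same letters denote the limits.

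Apply Lemma~\ref{asy} to the function \eqref{q}. Here $T=\kappa\sqrt{n/A}$ and $\nu_j=\sqrt{\omega_j/(a_jA)}$, and $M$ is the expression claimed for $\LS(z)$. Put $\Theta=(A/B)\prod a_j/(2-a_j)$. We must show that $\LS/M\to1$ and $(\LA/M)^2\to\Theta^{1/2}$.

\smallskip
\noindent{\it Lower bounds.}
Let $\lambda=\lfloor(n-L/\kappa)/\eta\rfloor$, so that $\lambda\sim n/\eta$. Since $(1-a_j)s_j^2=\eta\omega_j$,
\[
\xi_j=(1-a_j)(\gamma_j-\lambda s_j^2)/\sqrt{u_j}+o(1).
\]
For $\gamma_j=\lfloor\lambda s_j^2\rfloor$ we have $\xi\to0$, and $\sup|s^{-\gamma}z^\gamma|\to1$ by \eqref{monomial}. Lemmas~\ref{fejer} and~\ref{asy} give $\liminf\LS/M\ge J_N(0)$, and $J_N(0)\to1$ as $N\to\infty$.

For the Schur-Agler class, consider the multinomial probabilities $p_\gamma=\lambda!\,s^{2\gamma}/\gamma!$, $|\gamma|=\lambda$. We have $\|s^{-\gamma}z^\gamma\|^2=1/p_\gamma$, so
\[
W=\Big(\sum p_\gamma\ell_\gamma^2\Big)^{-1/2}\sum p_\gamma\ell_\gamma\,s^{-\gamma}z^\gamma
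\]
is a homogeneous polynomial of norm one in $H^2_d$. Such a polynomial is a contractive multiplier. Indeed, for homogeneous $h$ the product $Wh$ is the orthogonal projection of $W\otimes h$ onto the symmetric tensors \cite{Arv}, and products of different degrees are orthogonal. Lemma~\ref{fejer} now gives $(\LA)^2\ge\sum p_\gamma\ell_\gamma^2$.

Under the probabilities $p_\gamma$, the vector $\xi$ converges in distribution to a centered Gaussian vector $Z$ with covariance $Q-\eta A\,\nu\nu^t$, where $Q=\diag((1-a_j)/a_j)$. By Lemma~\ref{asy}, $\liminf(\LA/M)^2\ge\Ex\,J_N(Z)^2$. As $N\to\infty$, the right side increases to
\[
\Ex\,e^{-|\Pi Z|^2}=\det(I+2\Pi Q\Pi)^{-1/2}
=\big(\det(I+2Q)\;\nu^t(I+2Q)^{-1}\nu\big)^{-1/2}=\Theta^{1/2}.
\]

\smallskip
\noindent{\it Upper bounds.}
For each $\alpha$, choose $F$ as in Lemma~\ref{herglotz} with $\frac12|[F]_\alpha|\sim\Lambda_\alpha(r)$. Set
\[
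g_n(w)=n^{-1/2}F\big(s-\rho w/\sqrt n\big).
\]
At $z=s-\rho w/\sqrt n$ we have $1-|z|^2=2\eta\re(\omega^tw)/\sqrt n+O(1/n)$. Hence, on each compact subset of the half-space $\re(\omega^tw)>0$, the function $g_n$ is eventually defined, and by \eqref{harnack},
\[
|g_n(w)|\le\frac{2\kappa+o(1)}{\re(\omega^tw)}.
\]
Pass to a locally uniformly convergent subsequence. By Liouville's theorem, the limit is constant on each complex hyperplane $\omega^tw=y$. It therefore has the form $g(\omega^tw)$, where $\re g\ge0$ and $|g(y)|\le2\kappa/\re y$ on the right half-plane. The Herglotz representation gives a positive measure $\mu$ on the line, of mass at most $2\kappa$, such that
\[
g(y)=\int\frac{d\mu(t)}{y-it}=\int_0^\infty e^{-\tau y}\hat\mu(\tau)\,d\tau,\qquad
\hat\mu(\tau)=\int e^{i\tau t}\,d\mu(t).
\]

Apply Lemma~\ref{contour} with $\varepsilon_j=1/(3\sqrt n)$, and replace $\theta$ by $\theta/\sqrt n$. Then $\sqrt n\,(1-x_j)\to w_j=\frac13-i\theta_j$. Taylor expansion of the logarithms shows that
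\[
\Psi_1\to e^{w^t\Sigma_1w/2},\qquad \Psi_2\to\kappa\,e^{w^t\Sigma_2w/2},
\]
where
\[
\Sigma_1=\diag(\omega_ja_j),\qquad
\Sigma_2=\diag\big(\omega_ja_j(2-a_j)\big)+\big(\omega_ja_j\,\omega_la_l\big)_{j,l}.
\]
In $\Psi_2$ the terms of order $\sqrt n$ from the numerator and from $D^n$ cancel exactly. Let $\chi_i$ be the centered Gaussian density with covariance $\Sigma_i$. The bounds \eqref{c3} permit dominated convergence, and for $i=1,2$ we obtain
\begin{align*}
n^{(d-1)/2}\int f\,\Psi_i\,dm&\to\frac{\kappa^{i-1}}{(2\pi)^d}\int_{\mathbb R^d}g(\omega^tw)\,e^{w^t\Sigma_iw/2}\,d\theta\\
&=\kappa^{i-1}\int_0^\infty\hat\mu(\tau)\,\chi_i(\tau\omega)\,d\tau .
\end{align*}
Since $|\hat\mu|\le2\kappa$, the limit has modulus at most $\kappa^i(2\pi)^{(1-d)/2}\Delta_i^{-1/2}$, where $\Delta_i=\det\Sigma_i\cdot\omega^t\Sigma_i^{-1}\omega$. Clearly $\Delta_1=A\prod\omega_ja_j$. The formulas for a rank one perturbation give
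\[
\frac{\Delta_2}{\prod\omega_ja_j(2-a_j)}
=\Big(1+\sum\frac{\omega_ja_j}{2-a_j}\Big)\sum\frac{\omega_j}{a_j(2-a_j)}-B^2
=2B\cdot\frac{A+B}2-B^2=AB .
\]
Now \eqref{c1} yields $\limsup\LS/M\le1$. By Stirling's formula, $\Gamma\sim(2\pi n)^{(1-d)/2}\prod\omega_j^{-1/2}$, and so \eqref{c2} yields
\[
\limsup(\LA/M)^2\le\Delta_1\Delta_2^{-1/2}\prod_j\omega_j^{-1/2}=\Theta^{1/2}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\subsection*{Functions with positive real part}
By Lemma~\ref{herglotz}, the theorems of \S\ref{S:polydisk} and \S\ref{S:ball} also hold for the classes $\cC^+$, with $2\re F(z)$ in place of $1-|\varphi(z)|^2$. The sharpness assertions are unchanged.

\subsection*{Questions left open}
\mbox{}

\noindent 1. We do not have an exact formula for $\Lambda_\alpha(z)$ for every $\alpha$ and $z$. The proof of Theorem~\ref{bidisk} loses nothing because $P$ is nonnegative on the curve $\zeta_1\zeta_2=1$, which carries the boundary measure of the extremal function. This fails already for $\alpha=(2,1)$.

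\noindent 2. On the polydisk, $\LS$ and $\LA$ have the same order and the same asymptotics. On the ball with $d\ge2$, Theorems~\ref{ball} and~\ref{ballasy} show that both statements are false. We do not know whether $\LS=\LA$ on $\bbD^d$ for $d\ge3$.

\noindent 3. We have not determined how the comparison constants in Theorems~\ref{poly}(i) and~\ref{ball} should depend on $d$. The extension to Cartan domains proposed in \cite{ADR} is also not treated here.

\end{document}
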